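\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large\texttt{HECKE EIGENFUNCTIONS, QUADRATIC PHASES AND A SHORT PROOF OF THE KURLBERG--RUDNICK SUPREMUM CONJECTURE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of the universal supremum bound of Gurevich and Hadani for the Hecke eigenfunctions of the Hannay--Berry model. At an inert prime $p$, the squared modulus of an eigenfunction is expressed through a classical sum $\sum\mu(z)\varphi(\alpha z^2+\beta z)$ over the field with $p^2$ elements. The inert case thus follows from the same textbook estimate as the split case. No formula for the kernel of the Weil representation is needed, and no sheaves or class field theory. At split primes the original statement needs two corrections, which we make and show to be necessary.
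\end{abstract}

\tableofcontents

\section{Introduction}

The eigenfunctions of a quantum system can seldom be written down. One may still ask how large their values are.

\subsection{Quantum chaos and the Hannay--Berry model}

When the classical dynamics is chaotic, eigenfunctions are expected to be spread out. The model of Hannay and Berry \cite{HB} allows this to be tested. It quantizes a hyperbolic automorphism $A$ of the two-dimensional torus. For $\hbar=1/p$, with $p$ an odd prime, the result is a unitary operator on a space of dimension $p$. Kurlberg and Rudnick \cite{KR1} placed this operator in a commutative group of symmetries, whose joint eigenfunctions are called \emph{Hecke eigenfunctions}.

\subsection{The supremum conjecture}

The conjecture asserts that a Hecke eigenfunction $\Psi$ of mean square $1$ satisfies $\|\Psi\|_\infty\le 2$. When $A$ is diagonalizable modulo $p$ (the \emph{split} case), Kurlberg and Rudnick \cite{KR2} wrote $\Psi$ explicitly and bounded it by Weil's estimate
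\begin{equation}\label{weil0}
\Big|\sum_{z\in\mathbb{F}_q^\times}\mu(z)\,\varphi(\alpha z^2+\beta z)\Big|\le 2\sqrt q
\end{equation}
with $q=p$ (Theorem \ref{weil} below). The open problem was the \emph{inert} case, where that construction is unavailable.

Two independent solutions were given. Gurevich and Hadani \cite{GH} attached perverse sheaves to the eigenfunctions, and stated the bound for every realization of the Hilbert space. The proof of Kurlberg \cite{Ku} is the simplest earlier one that we know, and the closest to ours. He computes the kernel of the Weil representation from the Bruhat decomposition, conjugates the Hecke torus to a normal form, and parametrizes it. This leads to a sum involving an additive character, a Legendre symbol and a character of the norm-one group of $\mathbb{F}_{p^2}$, evaluated at rational functions. He realizes these as id\`ele class characters, computes their conductors case by case, and applies the Riemann hypothesis for the associated $L$-functions.

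\subsection{The present proof}

We show that (\ref{weil0}) settles the inert case as well, once it is applied with $q=p^2$. The reason is an identity of the form
\begin{equation}\label{idea}
\frac{p+1}{p}\,|\Psi(x)|^2=2\pm\frac1p\sum_{z\in\mathbb{F}_{p^2}^\times}\mu(z)\,\varphi(\alpha z^2+xz),
\end{equation}
whose right side is at most $2+2$. The identity comes from the commutation relations and from the fact that a line meets a circle in at most two points. The same computation covers split primes, and it never singles out a realization.

The argument occupies Sections \ref{hecke} and \ref{mainproof}. Its only outside ingredient is (\ref{weil0}). Since the phase there is a polynomial, this estimate has a short elementary proof, which we include as an appendix.

\subsection*{Credits}

The reduction (\ref{proj}) to a diagonal entry of a projector is Kurlberg's, and the proof of Lemma \ref{char} adapts his multiplicity count \cite[\S3.1]{Ku}. Lemma \ref{avg} is a form of Schur orthogonality. The trace formulas that we deduce from it are known from Howe \cite{Ho} and G\'erardin \cite{Ge}. The appendix specializes the method of Stepanov, as arranged by Bombieri \cite{Bo}; see also \cite{Sc}. What we believe to be new is the identity (\ref{idea}) and its derivation.

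\section{The Hannay--Berry Model}

\subsection{Quantization}

We use the finite form of the model, as in \cite[\S3.3]{GH}. Let $p$ be an odd prime and $\psi$ a non-trivial additive character of $\Fp$. Let $V\simeq\Fp^2$ be the character lattice of the torus reduced modulo $p$, with its symplectic form $\omega$, and let $G=\mathrm{SL}(V)$. The model consists of a $p$-dimensional Hilbert space $\Hi$, unitary operators $\pi(u)$ for $u\in V$, and a unitary representation $\rho$ of $G$ on $\Hi$ (the Weil representation), such that
\begin{align}
\pi(u)\pi(w)&=\psi\big(\tfrac12\omega(u,w)\big)\,\pi(u+w),\label{heis}\\
\rho(g)\pi(u)\rho(g)^{-1}&=\pi(gu).\label{egorov}
\end{align}
Nothing else about $\pi$ and $\rho$ will be used.

\subsection{Realizations}

Let $0\ne\xi\in V$. By (\ref{heis}), $\pi(\xi)^p=1$, and $\pi(u)$ carries the $\psi(x)$-eigenspace of $\pi(\xi)$ onto the $\psi(x+\omega(\xi,u))$-eigenspace. So all $p$ eigenspaces are lines, and there is an orthonormal basis $(e_x)_{x\in\Fp}$ with $\pi(\xi)e_x=\psi(x)e_x$. Moreover
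\begin{equation}\label{diag}
\langle\pi(u)e_x,e_x\rangle=
\begin{cases}\psi(ax)&\text{if }u=a\xi,\ a\in\Fp,\\ 0&\text{if }u\notin\Fp\xi.\end{cases}
\end{equation}
In particular $\Tr\pi(u)=0$ for $u\neq0$, so the $p^2$ operators $\pi(u)$ form an orthogonal basis of $\mathrm{End}(\Hi)$.

The \emph{realization} of a unit vector $v\in\Hi$ attached to the observable $\xi$ is the function
\[
\Psi(x)=\sqrt p\,\langle v,e_x\rangle .
\]
It satisfies $\sum_x|\Psi(x)|^2=p$, which is the normalization of \cite{GH,Ku,KR2}.

\subsection{The Hecke torus}

Let $A\in\mathrm{SL}_2(\Z)$ be hyperbolic and let $T$ be its centralizer in $G$. As in \cite{GH}, we take $T$ to be a torus, that is, $p\nmid\tr(A)^2-4$. The finitely many other odd primes are treated in Section \ref{limits}.

The commutant of $A$ in $\mathrm{End}(V)$ is the algebra $E=\Fp[A]$. It is isomorphic to $\Fp\times\Fp$ in the split case and to $\mathbb{F}_{p^2}$ in the inert case. Its non-trivial automorphism $z\mapsto\bar z$ satisfies $z+\bar z=\tr z$ and $z\bar z=\det z$. Hence
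\[
T=\{t\in E:\ t\bar t=1\},\qquad |T|=p-\eps,\qquad
\eps=\begin{cases}+1&\text{split},\\-1&\text{inert}.\end{cases}
\]
In both cases $t-1$ is invertible for every $t\ne1$ in $T$.

\section{Universal Supremum Bound}

For a character $\chi$ of $T$, let $\Hi_\chi\subset\Hi$ be the subspace on which $T$ acts by $\chi$. We shall see in Lemma \ref{char} that it is a line, except for a single character $\sigma$.

\begin{theorem}[Universal supremum bound]\label{main}
Let $v\in\Hi_\chi$ be a unit vector, let $0\neq\xi\in V$, and let $\Psi$ be the realization of $v$ attached to $\xi$.
\begin{enumerate}
\item If $p$ is inert, then $\|\Psi\|_\infty\le2\sqrt{p/(p+1)}<2$.
\item If $p$ is split, then $\|\Psi\|_\infty\le2\sqrt{p/(p-1)}$, except when $\xi$ is an eigenvector of $A$ and $\chi=\sigma$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Comments.}
\begin{enumerate}
\item \textbf{Inert primes.} Part 1 is the assertion of \cite{GH} for these primes, for all characters and all observables, with the slightly better constant of \cite{Ku}.
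\item \textbf{Split primes.} In \cite{GH} the constant $2$ is stated for these primes too, and with no exception. That statement is false on both counts, as Section \ref{limits} shows. The constant in Part 2 is the one derived in \cite[\S4]{KR2}. If $\Psi$ is rescaled so that $\sum_x|\Psi(x)|^2=|T|$, both bounds become exactly $2$.
\end{enumerate}

\section{Hecke Eigenvectors}\label{hecke}

The orthogonal projector onto $\Hi_\chi$ is $P_\chi=|T|^{-1}\sum_t\chi(t)^{-1}\rho(t)$. Since $|\langle v,e_x\rangle|^2\le\|P_\chi e_x\|^2=\langle P_\chi e_x,e_x\rangle$, we have
\begin{equation}\label{proj}
|\Psi(x)|^2\le\frac{p}{|T|}\,I_\chi(x),\qquad
I_\chi(x):=\sum_{t\in T}\chi(t)^{-1}\langle\rho(t)e_x,e_x\rangle,
\end{equation}
with equality when $\Hi_\chi$ is a line. Our aim is to prove $I_\chi(x)\le4$.

\subsection{The Hecke operators}

\begin{lemma}[Averaging]\label{avg}
For every $g\in G$,
\[
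\Tr\big(\rho(g)^{-1}\big)\,\rho(g)=\frac1p\sum_{u\in V}\pi(-gu)\,\pi(u).
\]
\end{lemma}

\begin{proof}
The identity $\Tr(X)\,\mathrm{Id}=\frac1p\sum_u\pi(-u)X\pi(u)$ holds for $X=\pi(w)$, because the summand is then $\psi(\omega(w,u))\pi(w)$. By linearity it holds for all $X$. Take $X=\rho(g)^{-1}$, multiply on the left by $\rho(g)$, and use (\ref{egorov}).
\end{proof}

\begin{lemma}[Multiplicities]\label{char}
There is a character $\sigma$ of $T$ with $\Tr\rho(t)=\eps\sigma(t)$ for all $t\ne1$. We have $\dim\Hi_\sigma=1+\eps$, and $\dim\Hi_\chi=1$ for $\chi\ne\sigma$.
\end{lemma}

\begin{proof}
Taking traces in Lemma \ref{avg} gives $|\Tr\rho(t)|^2=\#\{u:tu=u\}=1$ for $t\ne1$. Subtract the regular character of $T$ from the character of $\rho|_T$. The difference takes the value $p-|T|=\eps$ at $1$, so it has modulus $1$ everywhere. It is thus an integer combination of characters whose coefficients have squares adding up to $1$. Hence it equals $\eps\sigma$ for a single character $\sigma$.
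\end{proof}

\subsection{The intensity formula}

Suppose that $\xi$ is not an eigenvector of $A$; this is automatic when $p$ is inert. Let $j\in E$ be the multiple of $2A-\tr A$ for which $\omega(\xi,j\xi)=1$. Then $\bar\jmath=-j$ and $j^2\in\Fp^\times$, and $z\mapsto z\xi$ is a bijection from $E$ to $V$.

\begin{proposition}[Intensity formula]\label{formula}
Put $\theta=\sigma\chi^{-1}$. Then
\[
I_\chi(x)=1-\eps+\frac{\eps}{p}\big(|T|\,\delta_{\chi,\sigma}+S\big),\qquad
S=\sum_{z\in E^\times}\theta\Big(-\frac{\bar z}{z}\Big)\,\psi\Big(\tr\Big(\frac{z^2}{4j}+xz\Big)\Big).
\]
\end{proposition}

\begin{proof}
Let $t\ne1$. The two lemmas give
\[
\eps\,\sigma(t)^{-1}\langle\rho(t)e_x,e_x\rangle
=\frac1p\sum_{z\in E}\big\langle\pi(-tz\xi)\,\pi(z\xi)\,e_x,e_x\big\rangle .
\]
Write $z=a+bj$ with $a,b\in\Fp$. By (\ref{heis}) and (\ref{diag}), the term indexed by $z$ vanishes unless $tz=a'+bj$ for some $a'\in\Fp$. But $tz$ and $z$ have the same norm $z\bar z=a^2-b^2j^2$, so $a'=\pm a$. In other words, $tz=z$ or $tz=-\bar z$. The first equation forces $z=0$, which also solves the second.

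When $tz=-\bar z$, we use $\omega(\bar z\xi,z\xi)=2ab$ and $\bar z+z=2a$ to evaluate the term as
\[
f(z):=\big\langle\pi(\bar z\xi)\,\pi(z\xi)\,e_x,e_x\big\rangle=\psi(ab+2ax)
=\psi\Big(\tr\Big(\frac{z^2}{4j}+xz\Big)\Big).
\]
Therefore, for $t\ne1$,
\begin{equation}\label{line}
\chi(t)^{-1}\langle\rho(t)e_x,e_x\rangle=\frac{\eps}{p}\,\theta(t)\sum_{z:\ tz=-\bar z}f(z).
\end{equation}
For $t=1$ the left side is $1$. The right side is $\eps$, since the sum runs over the line $a=0$, where $f=1$. This discrepancy gives the term $1-\eps$.

Now sum (\ref{line}) over all $t\in T$. The point $z=0$ occurs for every $t$ and contributes $\sum_t\theta(t)=|T|\delta_{\chi,\sigma}$. An invertible $z$ occurs exactly once, for $t=-\bar z/z$, and these terms add up to $S$. A non-zero zero divisor never occurs, because conjugation exchanges the two factors of $\Fp\times\Fp$ while $t$ preserves them.
\end{proof}

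\section{Proof of the Supremum Conjecture}

We use the following classical estimate; see \cite{We}, \cite[Ch.~II, Theorem 2G]{Sc}, or the appendix.

\begin{theorem}[Weil]\label{weil}
Let $k$ be a finite field of odd order $q$. Let $\mu$ be a character of $k^\times$, let $\varphi$ be a non-trivial additive character of $k$, and let $h(z)=\alpha z^2+\beta z\in k[z]$ with $\alpha\ne0$. Then
\[
\Big|\sum_{z\in k^\times}\mu(z)\,\varphi(h(z))\Big|\le2\sqrt q .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

By (\ref{proj}) it is enough to show that $I_\chi(x)\le4$.

\medskip\noindent\textbf{Inert case.} Here $\Hi_\sigma=0$, so $\chi\ne\sigma$ and $I_\chi(x)=2-S/p$. Apply Theorem \ref{weil} with $k=E$, $\mu(z)=\theta(\bar z/z)$ and $\varphi=\psi\circ\tr$. It gives $|S|\le2p$, hence $I_\chi(x)\le4$.

\medskip\noindent\textbf{Split case, $\xi$ not an eigenvector.} Identify $E$ with $\Fp\times\Fp$, and $T$ with $\Fp^\times$ through the first coordinate. Then $j=(c,-c)$ with $c\neq0$. Put $h(y)=y^2/(4c)+xy$. The term of $S$ indexed by $z=(y,-y')$ is $\theta(y'/y)\,\psi(h(y)-h(y'))$. So
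\begin{equation}\label{split}
S=|W|^2,\qquad W=\sum_{y\in\Fp^\times}\theta(y)^{-1}\psi(h(y)).
\end{equation}
If $\chi\ne\sigma$, then $I_\chi(x)=|W|^2/p\le4$ by Theorem \ref{weil}. If $\chi=\sigma$, then $W+1$ is a quadratic Gauss sum, of modulus $\sqrt p$, and
\[
I_\chi(x)\le\frac{p-1+(\sqrt p+1)^2}{p}=2+\frac2{\sqrt p}<4 .
\]

\medskip\noindent\textbf{Split case, $\xi$ an eigenvector.} Write $t\xi=\tau\xi$; then $\tau\ne1$ when $t\ne1$. By (\ref{egorov}), $\rho(t)e_x\in\C\,e_{x/\tau}$. For $x\ne0$ only $t=1$ contributes to (\ref{proj}), so $I_\chi(x)=1$. Also $\langle\rho(t)e_0,e_0\rangle=\Tr\rho(t)=\sigma(t)$ for $t\ne1$. Thus $e_0\in\Hi_\sigma$, and $I_\chi(0)=0$ for $\chi\ne\sigma$. \hfill$\blacksquare$

\subsection{Comments on the statement}\label{limits}

The following observations are not part of the proof. They explain the form of Theorem \ref{main}.

\begin{enumerate}
\item \textbf{The exception is necessary.} In the last case above, $v=e_0$ is a Hecke eigenvector with $\|\Psi\|_\infty=\sqrt p$. This example appears in \cite[\S4.2]{Ku}.

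\item \textbf{The constant $2$ can fail at split primes.} Take $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $p=11$, which is split because $5\equiv4^2$. Let $\xi\neq0$ not be an eigenvector. For $\theta\ne1$ we have $|\Psi(0)|^2=|W|^2/10$, by (\ref{proj}) and (\ref{split}). Since $-1$ is not a square modulo $11$, rescaling $y$ and conjugating $W$ reduce us to the case $\psi(h(y))=e^{2\pi iy^2/11}$. The residue $2$ is a primitive root, and the choice $\theta(2)=e^{2\pi i/5}$ gives
\[
W=2\sum_{m\in\{3,5,9,12,26\}}e^{2\pi im/55},\qquad
|W|\ge2\sum_m\cos\frac{2\pi(m-9)}{55}=6.50\ldots
\]
Hence $|\Psi(0)|^2>4.2$.

\item \textbf{Primes dividing $\tr(A)^2-4$} (compare \cite[\S4.1]{Ku}). Here the centralizer is not a torus. If $A\equiv\pm1$, it contains an inert torus, and Part 1 applies. Otherwise let $\eta$ be an eigenvector of $A$ and choose $\eta'$ with $\omega(\eta,\eta')=1$. The centralizer contains the map $g$ that fixes $\eta$ and sends $\eta'$ to $\eta'+\eta$. Let $v_0$ be a unit vector fixed by $\pi(\eta)$. The vectors $v_y=\pi(y\eta')v_0$ form an orthonormal eigenbasis of $\pi(\eta)$, and $\rho(g)v_y=\kappa\,\psi(y^2/2)v_y$ for a constant $\kappa$. So each Hecke eigenvector is a combination of $v_y$ and $v_{-y}$ for one $y$. If $\xi\notin\Fp\eta$, then $\pi(\eta)$ permutes the lines $\C e_x$ cyclically, so $|\langle v_y,e_x\rangle|=p^{-1/2}$ and $\|\Psi\|_\infty\le\sqrt2$. If $\xi\in\Fp\eta$, then $\|\Psi\|_\infty\ge\sqrt{p/2}$.
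\end{enumerate}

\appendix
\section{An Elementary Proof of Weil's Estimate}

We prove Theorem \ref{weil} by the Stepanov--Bombieri method. Let $k_n\subset\bar k$ be the extension of $k$ of degree $n$, with norm $\mathrm{N}_n$ and trace $\tr_n$ down to $k$. Put
\[
S_n=\sum_{z\in k_n^\times}\mu(\mathrm{N}_nz)\,\varphi(\tr_nh(z)).
\]
Implied constants may depend on $q$, but not on $n$.

\medskip\noindent\textbf{Step 1: passing to large fields.} Set $\mu(0)=0$. For a monic $P\in k[z]$ with roots $z_1,\dots,z_d$, define $\lambda(P)=\mu(\prod z_i)\,\varphi(\sum h(z_i))$. This function is completely multiplicative. In terms of the elementary symmetric functions $c_i$ of the roots, it equals $\mu(c_d)\,\varphi(\alpha c_1^2-2\alpha c_2+\beta c_1)$. Summing over $c_2$ shows that $\sum_{\deg P=d}\lambda(P)=0$ for $d\ge3$. So there are $w_1,w_2\in\C$ with
\[
\prod_{P\ \mathrm{irreducible}}\big(1-\lambda(P)X^{\deg P}\big)^{-1}
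=\sum_P\lambda(P)X^{\deg P}=(1-w_1X)(1-w_2X).
\]
An element of $k_n$ with minimal polynomial $P$ contributes $\lambda(P)^{n/\deg P}$ to $S_n$. Logarithmic differentiation therefore gives $S_n=-w_1^n-w_2^n$.

It now suffices to prove $S_{2m}=O(q^m)$. Indeed, the series $\sum_mS_{2m}X^m$ then converges for $|X|<1/q$, which forces $|w_i|^2\le q$ and $|S_1|\le2\sqrt q$.

\medskip\noindent\textbf{Step 2: reduction to an upper bound.} Let $n=2m$ and $r=q^m$. For $(\nu,\tau)\in k^\times\times k$, let $M(\nu,\tau)$ be the number of $z\in k_n^\times$ with $\mathrm{N}_nz=\nu$ and $\tr_nh(z)=\tau$. We shall prove
\begin{equation}\label{count}
q(q-1)\,M(\nu,\tau)\le r^2+O(r).
\end{equation}
The $q(q-1)$ numbers $M(\nu,\tau)$ add up to $r^2-1$, so (\ref{count}) puts each of them within $O(r)$ of their mean. Since $\sum_\tau\varphi(\tau)=0$, it follows that $S_n=\sum\mu(\nu)\varphi(\tau)M(\nu,\tau)=O(r)$, as required.

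For each $z$ counted by $M(\nu,\tau)$, take the $q(q-1)$ solutions $(u,y)\in\bar k^2$ of $u^{q-1}=z$ and $y^q-y=h(z)$. Together they form a set $Z$ of $q(q-1)M(\nu,\tau)$ points on the curve $y^q-y=h(u^{q-1})$. By the formulas for the norm and the trace, every point of $Z$ satisfies
\begin{equation}\label{frob}
u^{r^2}=\nu u,\qquad y^{r^2}=y+\tau .
\end{equation}

\medskip\noindent\textbf{Step 3: degrees.} The ring $R=\bar k[u,y]/(y^q-y-h(u^{q-1}))$ has the basis $u^ay^b$ with $a\ge0$ and $0\le b<q$. Give $u^ay^b$ the degree $qa+2(q-1)b$. Since $q$ and $2(q-1)$ are coprime, these degrees are distinct, and they omit only a finite number $\gamma$ of non-negative integers. For $0\neq F\in R$, let $\deg F$ be the largest degree of a basis monomial occurring in $F$. The defining relation reads $y^q=\alpha u^{2(q-1)}+(\text{lower terms})$, so $\deg FF'=\deg F+\deg F'$. The space $R_d$ of elements of degree at most $d$ satisfies
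\[
d+1-\gamma\le\dim R_d\le d+1,
\]
with equality on the left for large $d$.

If $F\ne0$ vanishes on $Z$, then $|Z|\le\deg F$. Indeed, for large $d$ the evaluation map $R_d\to\bar k^Z$ is onto, and it kills the subspace $F\cdot R_{d-\deg F}$, which has codimension $\deg F$.

\medskip\noindent\textbf{Step 4: an auxiliary function.} Let $f_1,\dots,f_l$ be the basis monomials of degree less than $r$, so that $l\ge r-\gamma$. Consider the linear map
\[
(R_{r+2\gamma})^l\longrightarrow R_{r^2+2\gamma},\qquad (s_i)\longmapsto\sum_is_if_i^{\,r}.
\]
The source has dimension at least $(r-\gamma)(r+\gamma+1)=r^2+r-\gamma^2-\gamma$. For large $r$ this exceeds $r^2+2\gamma+1$, so the kernel contains some $(s_i)\neq0$. Put
\[
F=\sum_is_i^{\,r}\,f_i(\nu u,y+\tau).
\]
The non-zero summands have degrees $r\deg s_i+\deg f_i$, which are distinct modulo $r$. Hence $F\ne0$ and $\deg F\le r^2+(2\gamma+1)r$. At a point of $Z$, (\ref{frob}) gives $f_i(\nu u,y+\tau)=f_i^{\,r^2}$. As $r$ is a power of the characteristic, $F=(\sum_is_if_i^{\,r})^r=0$ there. Step 3 now gives $|Z|\le r^2+(2\gamma+1)r$, which is (\ref{count}). \hfill$\blacksquare$

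\end{document}
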